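\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MA}{M^A}
\newcommand{\PLv}[1]{\P_{#1}^{\mathrm{Lv}}}
\newcommand{\ELv}[1]{\E_{#1}^{\mathrm{Lv}}}
\newcommand{\lpnorm}[3]{\lVert #1\rVert_{L^{#3}(D_{#2})}}

\title{A short proof of decay of correlations for the massless hierarchical Liouville model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\MA$ be the total mass of the subcritical multiplicative chaos, with parameter $\gamma$, of a balanced Gaussian Branching Random Walk $A$ on the $d$-ary tree, and let $p=de^{\gamma^2/2}$. Hofstetter and Zeitouni proved that $-d^{-k}\log \E[e^{-\lambda p^k\MA}]$ converges as $k\to\infty$. For those $\lambda$ at which the limit satisfies a strict convexity condition, they deduced that the tilt by $e^{-\lambda p^k \MA}$ makes $A$ small in $L^1$ at generation $k-a$, when $k\to\infty$ and then $a\to\infty$.

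We give a short proof of both theorems. By Pr\'ekopa's theorem, the negative logarithm of the Laplace transform is convex in $\log\lambda$ before any limit is taken. The first theorem then becomes the convergence of a bounded increasing sequence, and the second a quantitative form of Jensen's inequality.

We also show that the strict convexity condition holds for every $\lambda>0$, and that correlations decay without restriction to a good event.
\end{abstract}

\section{Introduction}

\subsection{Model and main results}

Fix an integer $d\geq 2$ and $\gamma\in(0,\sqrt{2\log d})$. Let $\cT$ be the tree with root $o$ in which every vertex has $d$ children. We write $D_n$ for its $n$-th generation and $d_\cT$ for the graph distance. Let $Y=(Y_1,\dots,Y_d)$ be a centred Gaussian vector with $\E[Y_i^2]=1$ and $\E[Y_iY_j]=-1/(d-1)$ for $i\neq j$. It takes values in the hyperplane $\{y\in\R^d\colon\sum_i y_i=0\}$, on which it has a positive continuous density.

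The balanced Branching Random Walk $(A_v)_{v\in\cT}$ starts from $A_o=0$, and its increments from a vertex to the $d$ children are given by a copy of $Y$, independently for different vertices. Hence the average of $A$ over the descendants of $v$ in any later generation is $A_v$. In particular,
\begin{equation}\label{eq:balance}
\sum_{v\in D_n}A_v=0,\qquad n\geq 0.
\end{equation}
The total mass of the multiplicative chaos is the almost sure martingale limit
\begin{equation}\label{eq:chaos}
\MA=\lim_{n\to\infty}M^{A,n},\qquad M^{A,n}=p^{-n}\sum_{v\in D_n}e^{\gamma A_v},\qquad p=de^{\gamma^2/2}.
\end{equation}
In our range of $\gamma$ one has $\E[\MA]=1$ by Biggins' theorem \cite{Biggins}. We only need that $\MA$ is finite and not almost surely $0$. For $t>0$ we set
\begin{equation}\label{eq:tilt}
\Lambda(t)=-\log\E[e^{-t\MA}],\qquad \PLv{t}(B)=e^{\Lambda(t)}\,\E[\mathbf 1_B\, e^{-t\MA}],
\end{equation}
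and we denote by $\ELv{t}$ the expectation under $\PLv{t}$.

Our purpose is to give a short proof of the two main theorems of Hofstetter and Zeitouni \cite[Section 1.1]{HZ}, which describe \eqref{eq:tilt} along the sequence $t_k=\lambda p^k$. We state the first with an error bound that comes out of the proof.

\begin{theorem}\label{thm:mgf}
There is a continuous function $h\colon(0,\infty)\to(0,\infty)$ such that $d^{-k}\Lambda(\lambda p^k)$ increases to $h(\lambda)$ as $k\to\infty$, for every $\lambda>0$. For each compact $K\subseteq(0,\infty)$ there is $C_K<\infty$ with
\begin{equation}
0\leq h(\lambda)-d^{-k}\Lambda(\lambda p^k)\leq C_K(k+1)d^{-k},\qquad \lambda\in K,\ k\geq 0.
\end{equation}
\end{theorem}

The second theorem concerns the norms $\lpnorm{A}{n}{q}=(d^{-n}\sum_{v\in D_n}|A_v|^q)^{1/q}$. It is proved in \cite{HZ} for those $\lambda$ for which $f(x)=h(\lambda e^{\gamma x})$ is strictly convex at $0$. We take this assumption in its weakest form,
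\begin{equation}\label{eq:strict}
f(s)+f(-s)>2f(0)\qquad\text{for all } s>0.
\end{equation}
Since $f$ turns out to be convex, \eqref{eq:strict} only says that $f$ is not affine on any neighbourhood of $0$.

\begin{theorem}\label{thm:l1}
Let $\lambda>0$ satisfy \eqref{eq:strict} and let $t_k=\lambda p^k$. There are numbers $\epsilon_a,c_a\in(0,\infty)$, with $\epsilon_a\to0$ as $a\to\infty$, such that
\begin{equation}\label{eq:l1}
\PLv{t_k}\big(\lpnorm{A}{k-a}{1}>\epsilon_a\big)\leq e^{-c_ad^k},\qquad k\geq a\geq 0.
\end{equation}
In particular, for every fixed $a$ we have $\PLv{t_k}(\lpnorm{A}{k-a}{1}\leq\epsilon_a)\to1$ as $k\to\infty$.
\end{theorem}

Both proofs rest on the convexity of $x\mapsto\Lambda(e^{\gamma x})$. Because the increments sum to zero, convexity gives $\Lambda(pt)\geq d\Lambda(t)$, which is the monotonicity in Theorem \ref{thm:mgf}. It also allows us to bound the cost of an arbitrary configuration $(A_v)_{v\in D_{k-a}}$ through the values of $\Lambda$ at three points, so that large values of $A$ need no separate treatment in Theorem \ref{thm:l1}.

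\subsection{Additional results}

None of the results in this subsection is used for the two theorems above. The first one removes the restriction on $\lambda$. In \cite{HZ}, strict convexity is shown to hold for at least one $\lambda\in[1,p]$.

\begin{proposition}\label{prop:strict}
The function $x\mapsto h(e^{\gamma x})$ is strictly convex on $\R$. Hence \eqref{eq:strict}, and with it the conclusion of Theorem \ref{thm:l1}, holds for every $\lambda>0$.
\end{proposition}

The application in \cite{HZ} is the decay of $\ELv{t_k}[A_vA_w\mathbf 1_{\mathcal A}]$ for suitable events $\mathcal A$ of high probability. Convexity allows us to drop these events.

\begin{corollary}\label{cor:correlations}
Let $\lambda>0$ and let $\epsilon_a$ be as in Theorem \ref{thm:l1}. There is a universal constant $C$ such that for every $a\geq0$ and all sufficiently large $k$,
\begin{equation}\label{eq:correlations}
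\max_{v,w\in D_k\colon d_\cT(v,w)>2a}\big|\ELv{t_k}[A_vA_w]\big|
\leq \ELv{t_k}\big[\lpnorm{A}{k-a}{2}^2\big]\leq C\epsilon_a^2 .
\end{equation}
\end{corollary}

Finally, we recover the sinh-Gordon theorem of \cite[Section 1.2]{HZ}. Let $S$ be the Branching Random Walk on $\cT$ with $S_o=0$ and independent standard Gaussian increments. Define $M^\pm$ as in \eqref{eq:chaos} with $\pm S$ in place of $A$. Again $\E[M^\pm]=1$ by \cite{Biggins}.

\begin{theorem}\label{thm:sinh}
Theorem \ref{thm:mgf} remains true, with a limit $\tilde h$ in place of $h$, if $\Lambda$ is replaced by $\tilde\Lambda(t)=-\log\E[e^{-\frac t2(M^++M^-)}]$.
\end{theorem}

We do not obtain a rate for $\epsilon_a\to0$, and we do not address the conjecture of \cite{HZ} that $h$ is a pure power.

\subsection{The recursion for the multiplicative chaos}

For fixed $\lambda>0$ we work with the functions
\begin{equation}\label{eq:Fk}
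F_k(x)=\Lambda(\lambda p^ke^{\gamma x}),\qquad f_k(x)=d^{-k}F_k(x),\qquad x\in\R,\ k\geq0.
\end{equation}
Let $\cF_n$ be the $\sigma$-algebra generated by $A$ up to generation $n$. Grouping the terms in \eqref{eq:chaos} by their ancestor in $D_n$ gives $\MA=p^{-n}\sum_{v\in D_n}e^{\gamma A_v}\MA_v$, where the $\MA_v$ are independent copies of $\MA$, independent of $\cF_n$. Therefore, for $0\leq a\leq k$,
\begin{equation}\label{eq:conditional}
\E\big[e^{-\lambda p^ke^{\gamma x}\MA}\bigm|\cF_{k-a}\big]=\exp\Big(-\sum_{v\in D_{k-a}}F_a(x+A_v)\Big).
\end{equation}
The case of a single generation yields
\begin{equation}\label{eq:recursion}
F_{k+1}(x)=-\log\E\Big[\exp\Big(-\sum_{i=1}^dF_k(x+Y_i)\Big)\Big].
\end{equation}

\subsection{Notation}

The letters $c$ and $C$ without subscript denote positive constants that depend at most on $d$ and may change from line to line. We write $y^\pm=\max(\pm y,0)$. For $g\colon\R\to\R$ and $s>0$ we set
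\begin{equation}
\Delta_sg(x)=g(x+s)+g(x-s)-2g(x).
\end{equation}
If $g$ is convex, then $\Delta_sg(x)\geq0$, with equality if and only if $g$ is affine on $[x-s,x+s]$.

\section{Literature}

The balanced Branching Random Walk is due to Ding and Goswami \cite{DG}. The measures $\PLv{t_k}$ were introduced in \cite{HZ} as a hierarchical version of the massless Liouville field theory, with the zero mode removed, in a box of volume $d^k$. In this language $F_k(x)$ is the free energy of the box when the average of the field is fixed to be $x$. We refer to \cite[Section 2]{HZ} for the correspondence.

The work closest to ours is \cite{HZ}, and we know of no other proof of its two theorems. There, the convergence in Theorem \ref{thm:mgf} is derived from small ball estimates based on negative moments of $\MA$, a weak large deviations principle obtained by approximate subadditivity, and an adaptation of Varadhan's lemma. For the Liouville model convexity is established only for the limit $f$, through a variational formula. Theorem \ref{thm:l1} then requires several truncations of the empirical measure of $A$. None of these steps is needed here.

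We keep three ideas from \cite{HZ}: bounding the Laplace transform from below by forcing the increments to be small, bounding the numerator of $\PLv{t_k}$ through \eqref{eq:conditional}, and using the symmetry of the tree to move correlations to generation $k-a$. Moreover, the convexity and symmetry of the function \eqref{eq:imbalance} below are pointed out, without proof, in \cite[Section 1.2]{HZ}.

That convexity of a potential survives Gaussian integration is classical \cite{Prekopa,BL}, and it is a familiar tool in renormalisation; see the survey \cite{BBD}. Abdelghani, Bauerschmidt, Hofstetter and Zeitouni \cite{ABHZ} combine its quantitative form with the GHS inequality to prove a mass gap for the hierarchical sinh-Gordon model. Winstein \cite{Winstein} proves exponential decay of correlations for Branching Random Walks in convex confining potentials. The main results of these two works concern even potentials and independent increments, whereas our potential is increasing and the field is confined by the constraint \eqref{eq:balance}. Convexity of multiplicative chaos in the underlying Gaussian variables is also used, through Ehrhard's inequality, by Liu and Xie \cite{LX}. For small deviations of Gaussian multiplicative chaos in the Euclidean setting, see Barashkov, Oikarinen and Wong \cite{BOW}.

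\section{Convergence of the negative exponential moments}

We use Pr\'ekopa's theorem \cite[Theorem 6]{Prekopa} in the following form. If $\Phi\colon\R\times\R^N\to\R$ is convex and $\int e^{-\Phi(x,z)}dz<\infty$ for all $x$, then $x\mapsto-\log\int e^{-\Phi(x,z)}dz$ is convex.

\subsection{The Liouville model: proof of Theorem \ref{thm:mgf}}\label{ssec:mgf}

\begin{lemma}\label{lem:convex}
Each $F_k$ is positive, strictly increasing and convex. Moreover, for $x\in\R$ and $\delta\in(0,1]$,
\begin{equation}\label{eq:one-step}
dF_k(x)\leq F_{k+1}(x)\leq dF_k(x+\delta)+C\log(e/\delta).
\end{equation}
\end{lemma}

\begin{proof}
The first two properties hold because $\P(\MA>0)>0$. For the third, write $(A_v)_{v\in D_n}$ as a linear function of a standard Gaussian vector in some $\R^N$. The function
\begin{equation}
\Phi(x,z)=\tfrac12|z|^2+\lambda p^{k-n}\sum_{v\in D_n}e^{\gamma(x+A_v(z))}
\end{equation}
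is convex on $\R\times\R^N$. By Pr\'ekopa's theorem, $x\mapsto-\log\E[\exp(-\lambda p^ke^{\gamma x}M^{A,n})]$ is convex. As $n\to\infty$ these functions tend to $F_k$ by bounded convergence, so $F_k$ is convex.

Since $\sum_iY_i=0$, convexity gives $\sum_iF_k(x+Y_i)\geq dF_k(x)$. Inserted in \eqref{eq:recursion}, this is the lower bound in \eqref{eq:one-step}. For the upper bound, restrict the expectation in \eqref{eq:recursion} to the event $\{\max_i|Y_i|\leq\delta\}$. This event has probability at least $c\delta^{d-1}$, and on it $F_k(x+Y_i)\leq F_k(x+\delta)$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mgf}]
Using \eqref{eq:one-step} at step $j$ with $\delta=d^{-j}$, we have
\begin{equation}
f_j(x)\leq f_{j+1}(x)\leq f_j(x+d^{-j})+C(j+1)d^{-j}.
\end{equation}
Thus $f_j$ increases to a limit $f\geq f_0>0$. Iterating the upper bound over $j\geq k$, and using that $f_k$ is increasing and $\sum_{j\geq k}d^{-j}\leq 2d^{-k}$, we obtain
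\begin{equation}\label{eq:sandwich}
f(x)\leq f_k(x+2d^{-k})+C(k+1)d^{-k}.
\end{equation}
So $f$ is finite. It is convex as a limit of convex functions, and hence locally Lipschitz. Applying \eqref{eq:sandwich} at $x-2d^{-k}$ gives
\begin{equation}\label{eq:rate}
0\leq f(x)-f_k(x)\leq f(x)-f(x-2d^{-k})+C(k+1)d^{-k}=O\big((k+1)d^{-k}\big),
\end{equation}
uniformly for $x$ in compact sets. This is the theorem, written in the variable $x$, with $h(\lambda e^{\gamma x})=f(x)$.
\end{proof}

\subsection{The sinh-Gordon model: proof of Theorem \ref{thm:sinh}}

\begin{proof}[Proof of Theorem \ref{thm:sinh}]
The preceding proof used only the conclusions of Lemma \ref{lem:convex}, so it suffices to check them for $\tilde F_k(x)=\tilde\Lambda(\lambda p^ke^{\gamma x})$. Positivity, monotonicity and convexity follow as before. For $t>0$ let
\begin{equation}\label{eq:imbalance}
U_t(y)=-\log\E\big[e^{-\frac t2(e^{\gamma y}M^++e^{-\gamma y}M^-)}\big].
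\end{equation}
The same application of Pr\'ekopa's theorem shows that $U_t$ is convex, and $U_t$ is even because $S$ and $-S$ have the same law. Hence $U_t(y)\geq U_t(0)=\tilde\Lambda(t)$. Bounding $e^{\pm\gamma y}$ by $e^{\gamma|y|}$ gives $U_t(y)\leq\tilde\Lambda(te^{\gamma|y|})$. Decomposing at the first generation, we have $\tilde\Lambda(pt)=-d\log\E[e^{-U_t(X)}]$ with $X$ standard Gaussian. Therefore
\begin{equation}
d\tilde\Lambda(t)\leq\tilde\Lambda(pt)\leq d\tilde\Lambda(te^{\gamma\delta})-d\log\P(|X|\leq\delta),
\end{equation}
which for $t=\lambda p^ke^{\gamma x}$ gives \eqref{eq:one-step} for $\tilde F_k$.
\end{proof}

\section{The $L^1$ norm and correlations under the tilted law}

We begin with a lower bound on the gap in Jensen's inequality.

\begin{lemma}\label{lem:jensen}
Let $g\colon\R\to\R$ be convex, $x\in\R$ and $s>0$. If $y_1,\dots,y_N\in\R$ satisfy $\sum_iy_i=0$ and $\frac1N\sum_i|y_i|\geq4s$, then
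\begin{equation}\label{eq:jensen}
\frac1N\sum_{i=1}^Ng(x+y_i)-g(x)\geq\Delta_sg(x).
\end{equation}
\end{lemma}

\begin{proof}
Neither side changes when an affine function is added to $g$. After translating and subtracting a supporting line, we may assume that $x=0$ and $g\geq g(0)=0$. Then for all $y\in\R$,
\begin{equation}\label{eq:minorant}
g(y)\geq g(s)\Big(\frac{y^+}{s}-1\Big)+g(-s)\Big(\frac{y^-}{s}-1\Big).
\end{equation}
Indeed, the right hand side is nonpositive if $|y|\leq s$, while convexity gives $g(y)\geq g(\pm s)|y|/s$ if $\pm y\geq s$. As the $y_i$ sum to zero, $\frac1N\sum_iy_i^+=\frac1N\sum_iy_i^-\geq2s$. Averaging \eqref{eq:minorant} over the $y_i$ thus gives the lower bound $g(s)+g(-s)=\Delta_sg(0)$.
\end{proof}

\subsection{Smallness in $L^1$: proof of Theorem \ref{thm:l1}}

\begin{proof}[Proof of Theorem \ref{thm:l1}]
Let $s>0$ and $k\geq a$. By \eqref{eq:balance} and Lemma \ref{lem:jensen}, on the event $\{\lpnorm{A}{k-a}{1}>4s\}$ we have
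\begin{equation}
\sum_{v\in D_{k-a}}F_a(A_v)\geq d^k\big(f_a(s)+f_a(-s)-f_a(0)\big).
\end{equation}
We insert this in \eqref{eq:conditional} with $x=0$, and use $\Lambda(t_k)=d^kf_k(0)\leq d^kf(0)$ for the normalisation. This gives
\begin{equation}\label{eq:main-bound}
\PLv{t_k}\big(\lpnorm{A}{k-a}{1}>4s\big)\leq e^{-d^kI_a(s)},\qquad I_a(s)=f_a(s)+f_a(-s)-f_a(0)-f(0).
\end{equation}

It remains to choose $s$. For fixed $a$ we have $I_a(s)\to\infty$ as $s\to\infty$, since $f_a$ is positive, convex and strictly increasing. So the set $J_a=\{s>0\colon I_a(s)>0\}$ is nonempty. For fixed $s$ we have $I_a(s)\to\Delta_sf(0)$ as $a\to\infty$, and this limit is positive by \eqref{eq:strict}. So $\inf J_a\to0$. Pick $s_a\in J_a$ with $s_a\to0$. Then \eqref{eq:l1} holds with $\epsilon_a=4s_a$ and $c_a=I_a(s_a)$.
\end{proof}

\subsection{Strict convexity: proof of Proposition \ref{prop:strict}}

If $f$ were affine on an interval, the second difference of $F_k$ across that interval would be $O(k)$ by \eqref{eq:rate}. We show that the recursion would force it to grow exponentially.

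\begin{proof}[Proof of Proposition \ref{prop:strict}]
Suppose that $f$ is affine on a nontrivial interval with left endpoint $u$. By \eqref{eq:Fk} we have $f(y+\gamma^{-1}\log p)=d\,f(y)>0$ for all $y$, so $f$ is not affine on $[u,\infty)$. Let $z$ be maximal such that $f$ is affine on $[u,z]$, and write $[u,z]=[x-s,x+s]$. Then $\Delta_sf(x)=0$, while $\Delta_rf(z)>0$ for every $r>0$. Set $\sigma_k=\Delta_sF_k(x)\geq0$. By \eqref{eq:rate},
\begin{equation}\label{eq:sigma-small}
\sigma_k=d^k\Delta_s(f_k-f)(x)=O(k+1).
\end{equation}
By \eqref{eq:recursion}, the function $R_k=F_{k+1}-dF_k$ is given by
\begin{equation}\label{eq:Rk}
R_k(y)=-\log\E\Big[\exp\Big(-\sum_{i=1}^d\big(F_k(y+Y_i)-F_k(y)\big)\Big)\Big].
\end{equation}
The sum in the exponent is nonnegative by convexity, and so is $R_k$.

We first consider the endpoint $z$. For every $r>0$, Lemma \ref{lem:jensen} gives
\begin{equation}
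e^{-R_k(z)}\leq\P\Big(\frac1d\sum_{i=1}^d|Y_i|<4r\Big)+e^{-d^{k+1}\Delta_rf_k(z)}.
\end{equation}
Letting $k\to\infty$ and then $r\to0$, we find that $R_k(z)\to\infty$.

Next we consider the midpoint $x$. Let $\theta$ be a subgradient of $F_k$ at $x$, and let $G(y)=F_k(x+y)-F_k(x)-\theta y$. Then $G$ is convex, $G\geq G(0)=0$ and $G(s)+G(-s)=\sigma_k$. Hence $G\leq\sigma_k/8$ on $[-s/8,s/8]$. At the point $x$ the sum in \eqref{eq:Rk} equals $\sum_iG(Y_i)$, so
\begin{equation}
R_k(x)\leq\frac d8\sigma_k+C_s,\qquad C_s=-\log\P\big(\max_i|Y_i|\leq s/8\big).
\end{equation}

Combining the two estimates, we have for all large $k$
\begin{equation}
\sigma_{k+1}=d\sigma_k+R_k(u)+R_k(z)-2R_k(x)\geq\frac{3d}{4}\sigma_k+R_k(z)-2C_s\geq\frac32\sigma_k+1.
\end{equation}
This contradicts \eqref{eq:sigma-small}.
\end{proof}

\subsection{The two-point function: proof of Corollary \ref{cor:correlations}}

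We use Borell's lemma \cite[Lemma 3.1]{Borell} in the following form. Let $\mu$ be a probability measure with a log-concave density on a Euclidean space, and let $B=-B$ be a closed convex set with $\mu(B)\geq2/3$. Then $\mu((rB)^c)\leq2^{-r/2}$ for all $r\geq1$.

\begin{proof}[Proof of Corollary \ref{cor:correlations}]
By Proposition \ref{prop:strict}, the bound \eqref{eq:l1} is available for every $\lambda>0$. Automorphisms of the rooted tree preserve the law of $A$ and the value of $\MA$, so they preserve $\PLv{t_k}$. In particular, all $A_u$ with $u\in D_{k-a}$ have the same law. On the event $\{\lpnorm{A}{k-a}{1}\leq\epsilon_a\}$, at most a quarter of them exceed $4\epsilon_a$ in absolute value. Hence, for $u\in D_{k-a}$ and $k$ large,
\begin{equation}
\PLv{t_k}(|A_u|>4\epsilon_a)\leq\tfrac14+e^{-c_ad^k}\leq\tfrac13.
\end{equation}
By \eqref{eq:conditional}, the law of the increments up to generation $k-a$ under $\PLv{t_k}$ is a Gaussian law weighted by $\exp(-\sum_{v\in D_{k-a}}F_a(A_v))$. By Lemma \ref{lem:convex}, it has a log-concave density on the linear space of balanced increments. Borell's lemma with $B=\{|A_u|\leq4\epsilon_a\}$ gives $\PLv{t_k}(|A_u|>4r\epsilon_a)\leq2^{-r/2}$ for $r\geq1$. Integrating this bound,
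\begin{equation}
\ELv{t_k}\big[\lpnorm{A}{k-a}{2}^2\big]=\ELv{t_k}[A_u^2]\leq C\epsilon_a^2.
\end{equation}

Now let $v,w\in D_k$ with $d_\cT(v,w)>2a$, so that their ancestors $v',w'\in D_{k-a}$ are distinct. Applying automorphisms to the subtrees of $v'$ and $w'$ separately, we see that $\ELv{t_k}[A_{\tilde v}A_{\tilde w}]$ takes the same value for all descendants $\tilde v\in D_k$ of $v'$ and $\tilde w\in D_k$ of $w'$. Since $A$ is balanced, averaging over $\tilde v$ and $\tilde w$ gives
\begin{equation}
\ELv{t_k}[A_vA_w]=\ELv{t_k}[A_{v'}A_{w'}].
\end{equation}
The first inequality in \eqref{eq:correlations} now follows from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
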